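\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\ee}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A counting proof of non-convergence in the rock-paper-scissors preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave and Jordan proved that when the vertices of a preferential attachment graph receive types by a rock-paper-scissors rule, the proportions of the types approach a random closed curve instead of converging. We give a short, elementary proof of their theorem. The main difficulty, that the curve might degenerate to the centre or the boundary of the simplex, is removed by one quadratic identity for the transition probabilities. The identity also shows that the parameter of the curve has no atoms.
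\end{abstract}

\section{Introduction}

In the growing networks of Antunovi\'c, Mossel and R\'acz \cite{AMR}, each arriving vertex finds its neighbours by preferential attachment and then adopts a type which depends on theirs. With two types the proportions always converge, and it was conjectured in \cite{AMR} that this remains true with more. Haslegrave and Jordan \cite{HJ} disproved the conjecture using a rule derived from rock-paper-scissors. They showed that the product of the three proportions, measured by degree, tends to a random limit $M\in(0,1/27)$, and that the proportions accumulate on the whole of the curve $xyz=M$. Non-convergence had earlier been proved for a related urn by Laslier and Laslier \cite{LL}, using a martingale and variance estimates. Andrews and Jordan \cite{AJ} later found that small changes to the rule can restore convergence.

Most of the proof in \cite{HJ} is spent excluding the two extreme values of $M$. The value $1/27$ requires estimates on the increments near the centre of the simplex, followed by two stopping arguments with the Azuma--Hoeffding inequality. The value $0$ requires a different variance estimate and the known growth rate of the degree of a fixed vertex. The limit set is then identified by Bena\"im's theorem on chain transitive sets \cite{benaim}.

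In this note we exclude all fixed values of $M$ at once. We observe that the transition probabilities \emph{into} a state satisfy an identity which bounds their sum independently of the state. As a result, once each type has total degree at least three, no state at time $n$ has probability more than a constant times $n^{-2}$. The states lie on a planar grid with spacing of order $1/n$, so the process cannot settle near any prescribed level set of $xyz$, because such a set has zero area. We then find the limit set by following the angle around the centre. No concentration inequalities, degree asymptotics or stochastic approximation theorems are needed.

The idea of summing transition probabilities into a state, after waiting until each colour is plentiful enough, is taken from Chen and Wei \cite{CW}. They used it to show that the limiting proportion in a two-colour urn has a density; see also \cite{CK,KS}. Our contribution is to see that it applies to this non-convergent three-colour process, where it replaces both of the arguments about extreme values. The use of the product $xyz$, and the argument for its convergence and full support (Proposition \ref{conv}), follow \cite{HJ}; we include the proof.

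\section{The rock-paper-scissors model}

Start from a finite graph $G_0$ whose vertices have types rock, paper and scissors, with each type carried by some vertex of positive degree. To form $G_{n+1}$, sample two vertices of $G_n$ independently, with probabilities proportional to degree, and join a new vertex to each (by a double edge if they coincide). If the sampled types agree, the new vertex inherits that type. If not, it gets the winning type: paper beats rock, scissors beats paper, and rock beats scissors.

Let $S_n\in\zz^3$ list the total degrees of the three types in $G_n$. Its coordinates are positive and non-decreasing, and their sum is $\gamma_n=\gamma_0+4n$. Put
\[V_n=(X_n,Y_n,Z_n)=S_n/\gamma_n,\qquad M_n=X_nY_nZ_n.\]
Then $V_n$ lies in the simplex $\Delta^2=\{(x,y,z)\in[0,1]^3:x+y+z=1\}$, and $0<M_n\le1/27$. Write $\F_n$ for the history up to time $n$. Given $\F_n$, with $V_n=(x,y,z)$, the next step has the following distribution.
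\[
\begin{array}{c|cccccc}
S_{n+1}-S_n&(4,0,0)&(0,4,0)&(0,0,4)&(1,3,0)&(0,1,3)&(3,0,1)\\\hline
\text{probability}&x^2&y^2&z^2&2xy&2yz&2zx
\end{array}
\]
The first coordinate has mean $4x^2+2xy+6zx=4x+2x(z-y)$, and the others follow by cyclic symmetry. Since $V_{n+1}-V_n=(S_{n+1}-S_n-4V_n)/\gamma_{n+1}$, we obtain
\begin{equation}\label{step}
\|V_{n+1}-V_n\|=O(1/n),\qquad \ee(V_{n+1}-V_n\mid\F_n)=\frac{2}{\gamma_{n+1}}F(V_n),
\end{equation}
where
\[F(x,y,z)=\bigl(x(z-y),\,y(x-z),\,z(y-x)\bigr).\]
Implied constants are deterministic unless we say otherwise.

We use the martingale convergence theorem in the following form \cite[Section 12.13]{williams}: if $(D_n)$ are square-integrable martingale differences, then $\sum D_n$ converges almost surely on the event that $\sum\ee(D_{n+1}^2\mid\F_n)<\infty$.

\section{Limiting behaviour of the proportions}

The result to be proved is the main theorem of \cite{HJ}.

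\begin{theorem}[Haslegrave and Jordan]\label{main}
Almost surely, $M_n$ tends to a limit $M\in(0,1/27)$, and the sequence $(V_n)$ does not converge but has limit set $\{(x,y,z)\in\Delta^2:xyz=M\}$. The law of $M$ has full support on $(0,1/27)$.
\end{theorem}

We separate the assertions about $M$ into two propositions.

\begin{proposition}\label{conv}
The limit $M=\lim M_n$ exists almost surely, and it lies in any given non-empty open subinterval of $(0,1/27)$ with positive probability.
\end{proposition}

\begin{proposition}\label{atoms}
For every $t$ we have $\pr(M=t)=0$. In particular, $0<M<1/27$ almost surely.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{conv}]
Expanding the product gives
\[M_{n+1}-M_n=D_{n+1}+O(n^{-2}),\qquad D_{n+1}=(Y_nZ_n,Z_nX_n,X_nY_n)\cdot(V_{n+1}-V_n).\]
Since $(yz,zx,xy)\cdot F(x,y,z)=0$, it follows from \eqref{step} that the $D_n$ are martingale differences of size $O(1/n)$. Hence $M_n$ converges almost surely, and orthogonality of the differences gives
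\begin{equation}\label{tail}
\ee\bigl((M-M_n)^2\mid\F_n\bigr)=O(1/n).
\end{equation}

Let $t\in(0,1/27)$ and $\eps>0$, and choose $(x,y,z)\in\Delta^2$ with $xyz=t$. With positive probability, the first $n$ steps consist of $\lfloor nx\rfloor$ steps $(4,0,0)$, then $\lfloor ny\rfloor$ steps $(0,4,0)$, and then only steps $(0,0,4)$. If $n$ is large, this event forces $|M_n-t|<\eps$. Conditionally on it, $|M-M_n|<\eps$ has probability at least $1/2$, by \eqref{tail} and Chebyshev's inequality. Thus $\pr(|M-t|<2\eps)>0$.
\end{proof}

For Proposition \ref{atoms} we need to know that no single state is too likely. Let $\A_k$ be the event that every coordinate of $S_k$ is at least $3$.

\begin{lemma}\label{points}
For each $k\ge1$ there is a constant $K$ such that
\[\pr(\A_k\cap\{S_n=s\})\le K\gamma_n^{-2}\qquad\text{for all }n\ge k\text{ and }s\in\zz^3.\]
\end{lemma}

\begin{proof}
For $n\ge k$, let $q_n$ be the maximum of the left-hand side over $s$. On $\A_k$, any possible value $(a,b,c)$ of $S_{n+1}$ has $a,b,c\ge3$ and $a+b+c=\gamma_{n+1}$. It has at most six predecessors, one for each column of the table. For example, it is reached from $(a-4,b,c)$ with probability $(a-4)^2/\gamma_n^2$, and from $(a-1,b-3,c)$ with probability $2(a-1)(b-3)/\gamma_n^2$. The six numerators satisfy
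\begin{multline}\label{identity}
(a-4)^2+(b-4)^2+(c-4)^2\\
+2(a-1)(b-3)+2(b-1)(c-3)+2(c-1)(a-3)\\
=(a+b+c-8)^2+2=\gamma_{n-1}^2+2.
\end{multline}
All six are non-negative, so including predecessors which cannot occur only increases the sum. Since $\A_k\in\F_n$, conditioning on $\F_n$ gives
\[\gamma_n^2\,q_{n+1}\le(\gamma_{n-1}^2+2)\,q_n=\bigl(1+2\gamma_{n-1}^{-2}\bigr)\gamma_{n-1}^2\,q_n.\]
The product $\prod_n(1+2\gamma_n^{-2})$ is finite, so $\gamma_{n-1}^2q_n$ is bounded, and therefore so is $\gamma_n^2q_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{atoms}]
Given $\F_n$, each coordinate of $S_n$ increases at the next step with probability at least $1/\gamma_n$. As $\prod_{n\ge j}(1-1/\gamma_n)=0$ for every $j$, each coordinate almost surely increases infinitely often. Hence $\pr(\A_k)\to1$, and it suffices to show that $\pr(\A_k\cap\{M=t\})=0$ for each $k$.

For $\eps>0$, consider the compact set
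\[B_\eps=\{(x,y)\in[0,1]^2:|xy(1-x-y)-t|\le\eps\},\]
and let $N_n$ be the number of points of the grid $\gamma_n^{-1}\zz^2$ in $B_\eps$. The squares of side $1/\gamma_n$ centred at these points have disjoint interiors and lie within distance $1/\gamma_n$ of $B_\eps$, so $\limsup N_n\gamma_n^{-2}\le\area(B_\eps)$. If $M=t$, then the grid point $(X_n,Y_n)$, which determines $S_n$, is in $B_\eps$ for all large $n$. By Fatou's lemma and Lemma \ref{points},
\[\pr(\A_k\cap\{M=t\})\le\liminf_{n\to\infty}KN_n\gamma_n^{-2}\le K\area(B_\eps).\]
As $\eps\downarrow0$, the sets $B_\eps$ decrease to a subset of the zero set of a non-zero polynomial, so their areas tend to $0$.
\end{proof}

It remains to show that the process winds around the centre $(\frac13,\frac13,\frac13)$ forever.

\begin{proof}[Proof of Theorem \ref{main}]
The two propositions give all the claims about $M$. Use the complex coordinate
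\[W_n=(X_n-\tfrac13)+\mathrm i(Y_n-\tfrac13).\]
We have $|W_n|\le1$, and $\liminf|W_n|>0$ almost surely because $M<1/27$. Put
\[T_{n+1}=\im\frac{W_{n+1}-W_n}{W_n},\]
with $T_{n+1}=0$ if $W_n=0$. On $\Delta^2$, expansion and the AM--GM inequality give
\[(x-\tfrac13)\,y(x-z)-(y-\tfrac13)\,x(z-y)=\frac{xy+yz+zx}{3}-3xyz\ge(xyz)^{2/3}-3xyz\ge0.\]
So by \eqref{step}, whenever $W_n\ne0$,
\[\ee(T_{n+1}\mid\F_n)\ge\frac{2\bigl(M_n^{2/3}-3M_n\bigr)}{\gamma_{n+1}},\qquad
\Var(T_{n+1}\mid\F_n)=O\bigl(n^{-2}|W_n|^{-2}\bigr).\]
Since $0<M<1/27$, we have $M^{2/3}-3M>0$. Thus, almost surely, the conditional means sum to $+\infty$ while the conditional variances have a finite sum. Martingale convergence gives $\sum T_n=+\infty$ almost surely.

Fix an outcome with these properties, and allow constants to depend on it. For large $n$ we have $W_{n+1}/W_n=1+O(1/n)$, so the principal argument of this ratio is $T_{n+1}+O(n^{-2})$. We may therefore choose arguments $\theta_n$ of $W_n$ such that $\theta_n\to\infty$ and $\theta_{n+1}-\theta_n\to0$. Such a sequence accumulates at every angle modulo $2\pi$. By compactness, every ray from the centre of $\Delta^2$ contains a limit point of $(V_n)$.

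All limit points lie in $\mathcal C=\{(x,y,z)\in\Delta^2:xyz=M\}$. Each ray meets $\mathcal C$ at most once, since $\log(xyz)$ is strictly concave on the interior of $\Delta^2$ and is maximal at the centre. Hence every point of $\mathcal C$ is a limit point. Finally, $\mathcal C$ meets every ray and omits the centre, so it is not a single point, and $(V_n)$ does not converge.
\end{proof}

\begin{remark}
Proposition \ref{atoms} is stronger than Theorem \ref{main} requires: in \cite{HJ}, atoms are excluded only at $0$ and $1/27$.
\end{remark}

\end{document}
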